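# The conditional mutual information of proper agnostic VC learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinke and Zakynthinou (COLT 2020) conjectured that every class of VC dimension $d$ has a learner with conditional mutual information (CMI) $O(d)$ whose empirical error is within $O(\sqrt{d/n})$ of optimal on every sample of size $n$. We prove this with a proper learner. More generally, for $n\ge 2d$ and $0\le\varepsilon\le 1/32$, we show that the optimal CMI of proper learning with excess empirical error $\varepsilon$, in the worst case over classes, is
$$\Theta\Big(d\log\big(2+\min\{n/d,\ d/(n\varepsilon^2)\}\big)\Big).$$

## 1. The problem and the results

Let $\mathcal H$ be a nonempty class of functions $\mathcal X\to\{0,1\}$. For a labeled sample $z$, let $L_z(h)$ be the number of errors of $h$ on $z$. A *proper learner* is a randomized map $A$ from samples of size $n$ to $\mathcal H$.

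A *supersample* $\tilde z$ is a family of labeled examples indexed by $\Omega=[n]\times\{0,1\}$, viewed as $n$ pairs. A *selection* is a set $S\subset\Omega$ containing one index from each pair. Let $\nu$ be the uniform law on selections. Following [2],
$$\mathrm{CMI}(A)=\sup_{\tilde z}\ I\big(A(\tilde z_S);S\big),\qquad S\sim\nu .$$
Logarithms are natural. The expected generalization gap of $A$ is at most $\sqrt{2\,\mathrm{CMI}(A)/n}$ [2].

### Previous results

Steinke and Zakynthinou [2] showed that every class of VC dimension $d$ has an empirical risk minimizer with CMI at most $d\log n+2$. They conjectured that approximate minimization removes the logarithm. Their open problem [3] asks for CMI $O(d)$ in two settings.

- **Agnostic:** expected excess empirical error $O(\sqrt{d/n})$ on every sample.
- **Realizable:** expected empirical error $O(d/n)$ on every realizable sample.

Haghifam, Dziugaite, Moran and Roy [4] refuted the realizable version for proper learners. They also proved CMI bounds independent of $n$ in special realizable cases, such as classes with stable compression schemes.

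For general VC classes, optimal rates have been obtained from other information measures. These include chained CMI [6] and leave-one-out evaluated CMI [7]. Most recently, Hanneke and Wang [5] gave an improper learner for the realizable case whose *evaluated* CMI is $O(d)$. Evaluated CMI counts only the information in the losses on the supersample, and they leave the question for CMI itself open. To my knowledge, the best general bound in the agnostic conjecture was $O(d\log(en/d))$, from the argument of [2].

### New results

For $n\ge d\ge1$ and $\varepsilon\ge0$, put
$$\kappa=d\log\Big(2+\min\Big\{\frac nd,\ \frac{d}{n\varepsilon^2}\Big\}\Big),$$
where $d/0=\infty$. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line.

**Theorem 1.** Let $\mathcal H$ have VC dimension at most $d$. For all $n\ge d$ and $\varepsilon\ge 0$ there is a proper learner $A$ with the following properties.

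(a) For every sample $z$, with probability one, $L_z(A(z))\le\min_{h\in\mathcal H}L_z(h)+\varepsilon n$.

(b) For every supersample $\tilde z$ there is a law $Q$ on $\mathcal H$ such that, for every event $\mathcal E$,
$$\Pr\big[(S,A(\tilde z_S))\in\mathcal E\big]\le e^{C\kappa}\,\big((\nu\otimes Q)(\mathcal E)\big)^{1/56}.$$

(c) $\mathrm{CMI}(A)\le C\kappa$.

Taking $\varepsilon=\sqrt{d/n}$ gives $\kappa=d\log 3$. **This proves the agnostic conjecture.** Part (b) is stronger than (c), since it gives the information density an exponential tail. The bound in (c) is optimal at every accuracy $\varepsilon\le 1/32$.

**Theorem 2.** For $d\ge1$, $n\ge2d$ and $0\le\varepsilon\le1/32$, there is a countable class of VC dimension $d$ with the following property. Every proper learner satisfying $\mathbb E L_z(A(z))\le\min_hL_z(h)+\varepsilon n$ for all $z$ has $\mathrm{CMI}(A)\ge c\kappa$.

Our learner is randomized, and we make no claim about its running time. We do not address the variant that asks for an *improper* learner with CMI $O(d)$ and realizable error $O(d/n)$.

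### Method

The guiding idea comes from Liu, Yu, Wang and Liao [1], who build on $(f,\Gamma)$-divergences [8]. They compare a learner's joint law with a product law by passing through an intermediate law. One leg is paid for by a transport cost and the other by an $f$-divergence. They use this to bound out-of-distribution generalization gaps. We use the same decomposition to design a learner and to bound its information.

The learner starts at an empirical minimizer and makes a sequence of random moves, each penalized by distance on a hidden subsample. The intermediate law makes similar moves using the supersample loss. It is close to a product law in $\chi^2$-divergence, because the subsamples are small and hidden (Section 3). Its likelihood ratio to the true law is controlled by a weighted sum of the distances moved (Section 4). The cost of naming an actual member of $\mathcal H$ is paid only once, at the last move.

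We also borrow ideas from the exponential mechanism [9], multiscale Gibbs distributions [10], privacy amplification by subsampling [11], the bounded-differences proof of max-information bounds [12], order shattering [13], and offset empirical processes [14]. The well-ordering device is from [2], and the Ramsey argument in Section 6 adapts [15].

### Standard tools

Write $\Psi(Y)=\log\mathbb Ee^Y$. By Hölder's inequality,
$$\Psi\Big(\sum_k\theta_kY_k\Big)\le\sum_k\theta_k\Psi(Y_k)\qquad\text{if }\theta_k\ge0,\ \ \sum_k\theta_k\le1.\tag{1}$$
We use four other standard facts.

- *Sauer–Shelah.* A class of VC dimension at most $d$ has at most $\sum_{k\le d}\binom sk$ patterns on $s$ points.
- *Haussler* [16]. For every probability measure and $0<\delta\le1$, such a class has a $\delta$-net of size at most $(C/\delta)^d$ in the disagreement metric.
- *Bounded differences.* If $Y$ is a function of $n$ independent variables and changing one variable changes $Y$ by at most $\gamma$, then $\Psi(s(Y-\mathbb EY))\le s^2n\gamma^2/8$.
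- *Donsker–Varadhan.* $I(W;S)\ge\mathbb EG(W,S)-\log\mathbb Ee^{G(W,S')}$ for bounded $G$, where $S'$ is a copy of $S$ independent of $W$.

## 2. The learner

Fix a well-ordering of $\mathcal H$, and use it to break all ties. For a sample $z$, let $R(z)$ consist of the least hypothesis realizing each loss pattern on $z$. This set is finite.

For a set $T$ of sample indices, let $\rho_T(f,g)$ be the number of indices in $T$ at which $f$ and $g$ disagree. A *$T$-cell* is an equivalence class of $R(z)$ under the relation $\rho_T=0$. Let $N(T)$ be the number of $T$-cells. For a positive function $w$, define
$$Z_T(w)=\sum_{T\text{-cells }u}\ \max_{f\in u}w(f).$$
Adding an index to $T$ splits each cell into at most two, so it multiplies $Z_T(w)$ by a factor in $[1,2]$.

A *$p$-subsample* keeps each index independently with probability $p$.

Put $m=n/d$ and fix a parameter $M\ge1$. Define
$$K=d\log(eM),\qquad \beta_j=2^j\sqrt{M/m},\qquad p_j=64^{j+1}M/m\qquad(j\ge0).$$
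Let $J$ be the number of indices $j\ge0$ with $p_j\le m^{-1/2}$. Then
$$\sum_{j<J}p_j\le\tfrac{64}{63}\,m^{-1/2},\qquad m<(64^{J+1}M)^2.\tag{2}$$

**Algorithm $A_M(z)$.**

1. For $0\le j<J$, independently draw a $p_j$-subsample $T_j$ of the sample indices. Let $T_J$ be the set of all sample indices.
2. Let $h_0\in R(z)$ minimize $L_z$.
3. For $j=1,\dots,J$, put
$$w_j(f)=\exp\big(-\beta_jL_z(f)-\rho_{T_{j-1}}(f,h_{j-1})\big).$$
Choose a $T_j$-cell $u$ with probability $\max_uw_j/Z_{T_j}(w_j)$. Let $h_j$ maximize $w_j$ on $u$.
4. Output $h_J$.

Write $N_j=N(T_j)$. If $T$ is a $p$-subsample and $mp\ge1$, then Sauer–Shelah gives
$$\mathbb EN(T)\le\sum_{k\le d}\binom nkp^k\le(emp)^d.\tag{3}$$
Apply this with $p=p_j$ for $j<J$. For $j=J$, apply it with $p=1$ and use (2). For every sample we obtain
$$\log\mathbb EN_j\le C(j+1)K\qquad(0\le j\le J).\tag{4}$$

Let $\Delta_j=L_z(h_j)-\min L_z$, so that $\Delta_0=0$. For $j\ge1$, let $r_j=\rho_{T_{j-1}}(h_j,h_{j-1})$ be the length of the $j$th move, and put
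$$\xi_j=\log\frac{w_j(h_{j-1})}{w_j(h_j)}=\beta_j(\Delta_j-\Delta_{j-1})+r_j .$$

**Lemma 3.** For every sample, $\Psi(\xi_j)\le CjK$ for $1\le j\le J$, and
$$\frac{\mathbb E\Delta_J}{n}\le \frac{C\log(eM)}{\sqrt{mM}}.$$

*Proof.* Condition on all the subsamples and on $h_0,\dots,h_{j-1}$. The conditional mean of $e^{\xi_j}$ is $N_jw_j(h_{j-1})/Z_{T_j}(w_j)\le N_j$. The first claim follows from (4).

By Jensen's inequality, $\mathbb E\xi_j\le CjK$. Since $r_j\ge0$,
$$\mathbb E\Delta_J\le\sum_{j=1}^J\frac{\mathbb E\xi_j}{\beta_j}\le CK\sqrt{m/M}.$$
Divide by $n=md$. ∎

The main work is the following bound.

**Proposition 4.** For every supersample there is a law $Q$ such that, for every event $\mathcal E$,
$$\Pr\big[(S,A_M(\tilde z_S))\in\mathcal E\big]\le e^{CK}\big((\nu\otimes Q)(\mathcal E)\big)^{1/56}.$$

Fix a supersample and put $F=R(\tilde z)$. Identify the indices of the sample $\tilde z_S$ with $S$, and write $L_S$ for its loss.

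A hypothesis that is least for its pattern on $S$ is also least for its pattern on $\Omega$. Hence $R(\tilde z_S)\subseteq F$, and $R(\tilde z_S)$ contains exactly one member of each $S$-cell of $F$. From now on, cells are taken in $F$. This changes neither $N_j$, nor $Z_{T_j}(w_j)$, nor the cell probabilities, because $T_j\subseteq S$ and $w_j(f)$ depends only on the pattern of $f$ on $S$.

If $J=0$, then $|F|\le(2em)^d\le e^{CK}$ by (2), and Proposition 4 holds with $Q$ uniform on $F$. In the rest of its proof we assume $J\ge1$.

## 3. The intermediate law

Let $\bar L=L_{\tilde z}/2$. Given sets $T_0,\dots,T_{J-1}\subseteq\Omega$, define the *reference process* as follows.

Start with $\bar w_0\equiv1$ on $F$. For $j=0,\dots,J-1$, choose a $T_j$-cell $u_j$ with probability $\max_{u_j}\bar w_j/Z_{T_j}(\bar w_j)$, and set
$$\bar w_{j+1}(f)=\exp\big(-\beta_{j+1}\bar L(f)-\rho_{T_j}(f,u_j)\big).$$
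Here $\rho_{T_j}(f,u_j)$ is the distance from $f$ to any member of $u_j$. Finally, choose $h\in F$ with probability $\bar w_J(h)/Z_\Omega(\bar w_J)$. These probabilities sum to one because the $\Omega$-cells are singletons.

Let $P'$ be the law of $(\omega,h)$, where
$$\omega=(S,T_0,\dots,T_{J-1},u_0,\dots,u_{J-1}),$$
$S\sim\nu$, and the $T_j$ are independent $p_j$-subsamples of $S$. For a function $\Phi$ of a weight $w$, write $\langle\Phi\rangle_S$ for the conditional mean of $\Phi(\bar w_J)$ given $S$.

Call $\Phi:(0,\infty)^F\to[0,\infty)$ *tame* if
$$e^{-1}\Phi(w)\le\Phi(w')\le e\,\Phi(w)\qquad\text{whenever } e^{-1}w\le w'\le w.$$
A ratio of two nonnegative, monotone, degree-one homogeneous functions is tame if its denominator is positive. Nonnegative linear combinations of tame functions are tame.

**Lemma 5.** Let $\gamma=7/\sqrt m$. If $\Phi$ is tame and $S,S'$ differ in one pair, then $\langle\Phi\rangle_S\le e^\gamma\langle\Phi\rangle_{S'}$.

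*Proof.* First fix the sets $T_j$. Put $\Phi_J=\Phi$, and for $j<J$ put
$$\Phi_j(w)=\sum_{T_j\text{-cells }u}\frac{\max_uw}{Z_{T_j}(w)}\ \Phi_{j+1}\big(e^{-\beta_{j+1}\bar L-\rho_{T_j}(\cdot,u)}\big).$$
Each $\Phi_j$ is tame, and $\mathbb E\Phi(\bar w_J)=\mathbb E\Phi_j(\bar w_j)$.

Add one index to $T_j$. This affects neither $\Phi_{j+1}$ nor the law of $\bar w_j$. Each cell $u$ splits into at most two cells, whose total probability is between $1/2$ and $2$ times the old probability of $u$. The argument of $\Phi_{j+1}$ is multiplied pointwise by factors in $[e^{-1},1]$. So $\mathbb E\Phi(\bar w_J)$ changes by a factor of at most $2e$ in either direction.

Now let $a$ be the mean of $\Phi(\bar w_J)$ when the $T_j$ are subsamples of $S\cap S'$. When they are subsamples of $S$, let $Y$ count the sets $T_j$, $j<J$, that contain the extra index. This count is independent of the rest of the subsamples. With $\bar p=\sum_{j<J}p_j$,
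$$a\,e^{-\bar p\log(2e)}\le a\,\mathbb E(2e)^{-Y}\le\langle\Phi\rangle_S\le a\,\mathbb E(2e)^Y\le a\,e^{(2e-1)\bar p}.$$
The same bounds hold for $S'$. By (2), $(2e-1+\log(2e))\bar p\le\gamma$. ∎

**Lemma 6 (the divergence leg).** Let $Q$ be the law of $h$ under $P'$. For every event $\mathcal E$,
$$P'[(S,h)\in\mathcal E]\le e^{13d}\big((\nu\otimes Q)(\mathcal E)\big)^{1/2}.$$

*Proof.* Put $q_S(h)=\langle w(h)/Z_\Omega(w)\rangle_S>0$, so that $Q(h)=\mathbb E_Sq_S(h)$. By Lemma 5, $\log q_S(h)$ has bounded differences $\gamma$ as a function of $S$. Hence
$$\mathbb E_Sq_S(h)^2\le e^{n\gamma^2/2}\,e^{2\mathbb E_S\log q_S(h)}\le e^{25d}Q(h)^2.$$
Thus $\mathbb E_S\sum_hq_S(h)^2/Q(h)\le e^{25d}$. Apply Cauchy–Schwarz. ∎

The reference process can output any member of $F$, whereas the learner has only one representative per $S$-cell. The next lemma shows that this restriction costs a factor $e^{O(d)}$ on average, although $\bar w_J$ is correlated with $S$.

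**Lemma 7.** Let $\Lambda(\omega)=Z_\Omega(\bar w_J)/Z_S(\bar w_J)$. Then $\mathbb E_{P'}\Lambda\le(8e^7)^d$.

*Proof.* **Step 1: a monomial basis.** For $B\subseteq\Omega$, let $\chi_B(f)$ be the indicator that $f$ errs at every index of $B$. Number the elements of $\Omega$, and order its subsets by $\operatorname{val}(B)=\sum_{a\in B}2^a$.

For $G\subseteq F$, let $\mathcal D(G)$ consist of the sets $B$ for which $\chi_B|_G$ is not a real linear combination of earlier functions $\chi_{B'}|_G$. This family has four properties.

(i) $|\mathcal D(G)|=|G|$. Indeed, members of $F$ have distinct loss patterns, so the $\chi_B$ span all functions on $G$.

(ii) $\mathcal D(G)$ increases with $G$, because a linear dependence persists under restriction.

(iii) $\mathcal D(G)$ is closed under taking subsets. To see this, suppose $B\notin\mathcal D(G)$ and $B''$ is disjoint from $B$. Multiply the dependence for $\chi_B$ by $\chi_{B''}$. Since $\operatorname{val}(B')<\operatorname{val}(B)$ implies $\operatorname{val}(B'\cup B'')<\operatorname{val}(B\cup B'')$, we get $B\cup B''\notin\mathcal D(G)$.

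(iv) The number of $B\in\mathcal D(G)$ with $B\subseteq T$ is at most the number of $T$-cells meeting $G$. Indeed, these $\chi_B|_G$ are linearly independent and constant on $T$-cells.

By (iii) and (iv), every $B\in\mathcal D(G)$ is shattered, so $|B|\le d$.

**Step 2: weights.** Define
$$\mu_w(B)=\int_0^\infty\mathbf 1\big[B\in\mathcal D(\{f:w(f)\ge t\})\big]\,dt.$$
This is homogeneous of degree one in $w$, and monotone in $w$ by (ii). By (iii), it does not decrease when $B$ shrinks. Integrating (i) and (iv) gives
$$\sum_B\mu_w(B)=Z_\Omega(w),\qquad\sum_{B\subseteq S}\mu_w(B)\le Z_S(w).\tag{5}$$

Let $\mathcal B$ be the family of sets of size at most $d$ that contain no complete pair. Given a set of size at most $d$, delete $(i,1)$ from each complete pair in it. This defines a map into $\mathcal B$ whose fibers have size at most $2^d$. Therefore
$$Z_\Omega(w)\le2^d\sum_{B\in\mathcal B}\mu_w(B).\tag{6}$$

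**Step 3: changing the selection.** For $B\in\mathcal B$, let $S^B$ be the selection that contains $B$ and agrees with $S$ on all pairs not meeting $B$. Then $Z_{S^B}(w)\le Z_{S\cup B}(w)\le2^dZ_S(w)$.

For fixed $S$ and $B$, the function $w\mapsto\mu_w(B)/Z_{S^B}(w)$ is tame. At most $d$ applications of Lemma 5 give
$$\Big\langle\frac{\mu_w(B)}{Z_S(w)}\Big\rangle_S\le(2e^\gamma)^d\Big\langle\frac{\mu_w(B)}{Z_{S^B}(w)}\Big\rangle_{S^B}.$$
The law of $S^B$ is $\nu$ conditioned on containing $B$, an event of probability at least $2^{-d}$. Using (6) and then (5),
$$\mathbb E_{P'}\Lambda\le(8e^\gamma)^d\ \mathbb E_S\Big\langle\frac{\sum_{B\subseteq S}\mu_w(B)}{Z_S(w)}\Big\rangle_S\le(8e^\gamma)^d.$$
Finally, $\gamma\le7$. ∎

## 4. The transport leg

Put $X(f)=L_S(f)-\bar L(f)$. We first show that $X$ is Lipschitz in the subsampled distance, up to an additive error with an exponential moment.

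**Lemma 8.** Let $1/m\le p\le1$, let $S\sim\nu$, and let $T$ be a $p$-subsample of $S$. Then
$$D=\max_{f,g\in F}\big[\sqrt p\,|X(f)-X(g)|-\rho_T(f,g)\big]$$
satisfies $\Psi(D/8)\le Cd\log(emp)$.

*Proof.* Write $\rho=\rho_\Omega$. We have $D\le D'+D''$, where
$$D'=\max_{f,g}\big[\tfrac p8\rho(f,g)-\rho_T(f,g)\big],\qquad D''=\max_{f,g}\big[\sqrt p\,|X(f)-X(g)|-\tfrac p8\rho(f,g)\big].$$

**The term $D'$.** Let $T'$ be an independent copy of $T$, drawn from its own selection. Then $\mathbb E\rho_{T'}=p\rho/2$. By Jensen's inequality,
$$\mathbb Ee^{D'/2}\le\mathbb E\Big[\Big(\max_{f,g}e^{\rho_{T'}(f,g)/4-\rho_T(f,g)}\Big)^{1/2}\Big].$$
Independently in each pair, swap the parts of $T$ and $T'$ with probability $1/2$. This preserves their joint law and their union.

For fixed $f,g$, the average of $e^{\rho_{T'}/4-\rho_T}$ over the swaps is a product over the pairs. Each factor equals $1$, $e^{-3/4}$ or $(e^{1/4}+e^{-1})/2$, so the product is at most $1$. The swap average of the maximum is therefore at most $N(T\cup T')^2$. By Jensen's inequality and the calculation in (3), with $2n$ in place of $n$,
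$$\Psi(D'/2)\le\log\mathbb EN(T\cup T')\le d\log(2emp).$$

**The term $D''$.** We can write $X(f)-X(g)=\frac12\sum_i\sigma_ic_i$, with independent fair signs $\sigma_i$ and $\sum_ic_i^2\le2\rho(f,g)$. Hence, for all real $s$,
$$\Psi\big(s(X(f)-X(g))\big)\le s^2\rho(f,g)/4.\tag{7}$$

For $k\ge0$ put $\delta_k=4^{-k}d/p\le n$. By Haussler's theorem, $(F,\rho)$ has a $\delta_k$-net $F_k\subseteq F$ with
$$\log|F_k|\le Cd\big(k+\log(emp)\big).$$
Let $\pi_kf$ be a nearest point to $f$ in $F_k$. Once $\delta_k<1$, we have $\pi_kf=f$. Define
$$V=\max_{f,g\in F_0}\big[\sqrt p\,(X(f)-X(g))-\tfrac p8\rho(f,g)\big],\qquad V_k=\sqrt p\,\max_{f\in F}|X(\pi_{k+1}f)-X(\pi_kf)|.$$
Telescoping and the triangle inequality give $D''\le V+2\sum_{k\ge0}V_k+d/4$.

Bound each maximum of exponentials by a sum and use (7). Since $\rho(\pi_{k+1}f,\pi_kf)\le2\delta_k$,
$$\Psi(V/2)\le2\log|F_0|,\qquad\Psi(2^kV_k)\le\log(2|F_k||F_{k+1}|)+d/2.$$

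**Combining the terms.** We have
$$\frac D8\le\frac14\cdot\frac{D'}2+\frac14\cdot\frac V2+\sum_{k\ge0}2^{-k-2}\,(2^kV_k)+\frac d{32}.$$
The weights sum to one, so (1) completes the proof. ∎

Now run $A_M$ on $\tilde z_S$ with $S\sim\nu$. Let $u_j$ be the $T_j$-cell containing $h_j$, and let $P$ be the resulting law of $(\omega,h_J)$. Because ties are broken deterministically, $(\omega,h_J)$ determines the whole run.

**Lemma 9.** There is a function $U$ of the run, satisfying $\Psi(U/7)\le CK$ under $P$, such that on the support of $P$,
$$P(\omega,h)\le e^{U}P'(\omega)\,\frac{\bar w_J(h)}{Z_S(\bar w_J)}=e^U\Lambda(\omega)\,P'(\omega,h).\tag{8}$$

*Proof.* For $1\le j\le J$ put $\eta_j=4^{-j}$, so that $\beta_j=\eta_j\sqrt{p_{j-1}}$. Let $D_j$ be the variable of Lemma 8 for $T=T_{j-1}$ and $p=p_{j-1}$. Then $\Psi(D_j/8)\le CjK$.

**One move.** Fix $j$, and abbreviate $w=w_j$, $\eta=\eta_j$, $Z=Z_{T_j}$ and $r(f)=\rho_{T_{j-1}}(f,h_{j-1})$. Since $\bar w_j=we^{\beta_jX}$, the rescaled weight $v=\bar w_je^{-\beta_jX(h_{j-1})}$ satisfies
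$$\Big|\log\frac{v(f)}{w(f)}\Big|=\beta_j|X(f)-X(h_{j-1})|\le\eta\,(D_j+r(f)).\tag{9}$$
In particular, $w(h_j)\le e^{\eta(D_j+r_j)}v(h_j)$.

To compare the normalizers, note that for every $f$,
$$w(f)e^{r(f)}\le e^{-\beta_j\min L_S}=e^{\beta_j\Delta_{j-1}}w(h_{j-1})\le e^{\beta_j\Delta_{j-1}}Z(w).$$
Together with (9), this gives
$$v(f)\le e^{\eta(D_j+\beta_j\Delta_{j-1})}Z(w)^\eta\,w(f)^{1-\eta}.$$
By Hölder's inequality, $\sum_u(\max_uw)^{1-\eta}\le N_j^\eta Z(w)^{1-\eta}$. Therefore
$$Z(v)\le e^{\eta(D_j+\beta_j\Delta_{j-1}+\log N_j)}Z(w).$$
Since $v$ is a constant multiple of $\bar w_j$, we conclude that
$$\frac{w_j(h_j)}{Z_{T_j}(w_j)}\le e^{U_j}\frac{\bar w_j(h_j)}{Z_{T_j}(\bar w_j)},\qquad U_j=\eta_j\big(2D_j+\log N_j+r_j+\beta_j\Delta_{j-1}\big).\tag{10}$$

**All moves.** Put $U=\log N_0+\sum_{j=1}^JU_j$. The tuple $(S,T_0,\dots,T_{J-1})$ has the same law under $P$ and $P'$. Given this tuple, $u_0$ is deterministic under $P$ and uniform on $N_0$ cells under $P'$. Multiply (10) over $j$, using $\bar w_j(h_j)\le\max_{u_j}\bar w_j$ for $j<J$ and $T_J=S$. This gives (8).

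**The exponential moment.** Since $2\eta_j\beta_j=\eta_{j-1}\beta_{j-1}$ and $\Delta_0=0$, the following sum telescopes:
$$\sum_{j=1}^J\eta_j\big(\xi_j-r_j-\beta_j\Delta_{j-1}\big)=\sum_{j=1}^J\eta_j\beta_j(\Delta_j-2\Delta_{j-1})=\eta_J\beta_J\Delta_J\ge0.$$
Consequently,
$$U\le\log N_0+\sum_{j=1}^J4^{-j}\Big(16\cdot\frac{D_j}8+\log N_j+\xi_j\Big).$$
The coefficients of the variables $\log N_j$, $D_j/8$ and $\xi_j$ total at most $1+18/3=7$. By (1), (4), and Lemmas 3 and 8,
$$\Psi(U/7)\le CK\Big(1+\sum_{j\ge1}j4^{-j}\Big)\le CK.\qquad∎$$

## 5. Proof of the upper bound

**Proof of Proposition 4.** Take $Q$ from Lemma 6 and let $x\ge0$. By Lemma 9 and Markov's inequality,
$$P[U>x]\le e^{CK-x/7}.$$

For fixed $\omega$, the possible outputs of the learner lie in distinct $S$-cells. Their weights $\bar w_J(h)$ therefore sum to at most $Z_S(\bar w_J)$. The inequality in (8) and Lemma 7 give
$$P[U\le x,\ \Lambda>e^{2x}]\le e^xP'[\Lambda>e^{2x}]\le e^{Cd-x}.$$

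Outside these two events, (8) gives $P(\omega,h)\le e^{3x}P'(\omega,h)$. Put $q=(\nu\otimes Q)(\mathcal E)$. By Lemma 6,
$$P[(S,h_J)\in\mathcal E]\le e^{CK-x/7}+e^{Cd-x}+e^{3x+13d}\sqrt q.$$
If $q>0$, choose $x=\frac18\log(1/q)$. Since $K\ge d$, the right side is at most $e^{CK}q^{1/56}$. If $q=0$, let $x\to\infty$. ∎

**Proof of Theorem 1.** Put $M_0=\min\{m,1/(m\varepsilon^2)\}$, so that $\kappa=d\log(2+M_0)$.

If $\varepsilon\le1/m$, take $M=m$. Then $J=0$, and $A=A_M$ is an exact empirical minimizer.

Otherwise $M_0=1/(m\varepsilon^2)$. Take $M=C_1(1+M_0)^2$ for a large absolute constant $C_1$. By Lemma 3,
$$\mathbb E\Delta_J/n\le Cm^{-1/2}M^{-1/4}\le CC_1^{-1/4}\varepsilon\le\varepsilon/2.$$
Let $A(z)$ be $A_M(z)$ conditioned on $\Delta_J\le\varepsilon n$. For every $z$, this event has probability at least $1/2$. Conditioning therefore multiplies each output probability by at most $2$.

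In both cases (a) holds and $K\le C\kappa$. Proposition 4 then gives (b).

For (c), let $a_S(h)=\Pr[A(\tilde z_S)=h\mid S]$. The event $\{a_S(h)>e^xQ(h)\}$ has $(\nu\otimes Q)$-probability at most $e^{-x}$. With $W=A(\tilde z_S)$, part (b) gives
$$I(W;S)\le\mathbb E\log\frac{a_S(W)}{Q(W)}\le\int_0^\infty\min\{1,e^{C\kappa-x/56}\}\,dx=56(C\kappa+1).$$
Since $\kappa\ge\log2$, this proves (c). ∎

## 6. Proof of the lower bound

Keep $m=n/d$ and $M_0=\min\{m,1/(m\varepsilon^2)\}$. We give two constructions. The first forces CMI at least $d/8$, which proves Theorem 2 when $M_0<4096$. The second handles $M_0\ge4096$.

In both, the domain contains a dummy point at which all hypotheses are $0$. Unused sample positions, and both entries of unused pairs, hold this point with label $0$.

### 6.1 A bound of $d/8$

On $[d]\times\mathbb N$, take the hypotheses $h_\tau(b,a)=\mathbf 1[a\ge\tau_b]$ for $\tau\in\mathbb N^d$. This class has VC dimension $d$. Identify the learner's output with $\tau$.

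Let $k=\lfloor n/(2d)\rfloor\ge n/(4d)$ and $N=2kd$. Split $[N]$ into $d$ consecutive blocks of length $2k$. An increasing tuple $a=(a_1<\dots<a_N)$ defines a realizable sample $z(a)$ as follows. An index $i$ in block $b$ contributes the point $(b,a_i)$. Its label is $0$ in the first half of the block and $1$ in the second half.

Call block $b$ *cut* if $a_i<\tau_b\le a_{i+1}$ for some $i,i+1$ in that block. An uncut block contributes $k$ errors. So the expected number of uncut blocks is at most $\varepsilon n/k\le d/8$.

Put $\delta=d/(8N)$. Color each increasing $(N+1)$-tuple $y$ by the list of numbers
$$\Pr\big[\tau_b\le y_s\ \text{ on input }z(y\setminus\{y_s\})\big],\qquad b\in[d],\ s\in[N+1],$$
each rounded down to a multiple of $\delta$. There are finitely many colors. By Ramsey's theorem there is an infinite monochromatic set $\{v_1<v_2<\cdots\}$.

Suppose $a$ is drawn from this set, and $v,v'$ are members of it with $a_i<v<v'<a_{i+1}$. Comparing the colors of $a\cup\{v\}$ and $a\cup\{v'\}$ gives, on input $z(a)$,
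$$\Pr[v<\tau_b\le v']\le\delta.\tag{11}$$

Form a supersample whose $i$th pair, for $i\le N$, offers the choices $a_i=v_{6i-4}$ and $a_i=v_{6i-1}$. Give each offered value $v_s$ the *window* $(v_{s-1},v_{s+1}]$. These windows are disjoint. Let $G$ count the blocks $b$ for which $\tau_b$ lies in the window of a selected value of block $b$.

If $a_i=v_s$ and $a_{i+1}=v_{s'}$, then $s'\ge s+3$. The interval $(a_i,a_{i+1}]$ is covered by their two windows and by $(v_{s+1},v_{s'-1}]$. By (11),
$$\mathbb EG\ge d-d/8-N\delta=3d/4.$$

Now replace the selection by an independent copy. Given $\tau$, the variable $G$ becomes a sum of at most $d$ independent fair bits. Donsker–Varadhan gives
$$I(\tau;S)\ge\frac{3d}4-d\log\frac{1+e}2\ge\frac d8.$$

### 6.2 The logarithmic factor

Assume $M_0\ge4096$. Let $r\ge1$ be the largest integer with $128\cdot32^r\le M_0$. Then $r\ge c\log(2+M_0)$. Put $k=16^r$ and $q=\lfloor m/(rk)\rfloor$. Since $rk\le32^r\le m$, we have $q\ge m/(2rk)$.

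On $[d]\times[k]$, take the hypotheses $h_\tau(b,a)=\mathbf 1[a=\tau_b]$ for $\tau\in\{0,\dots,k\}^d$. This class has VC dimension $d$.

Give each point $(b,a)$ exactly $rq$ pairs of the supersample, each offering that point with the two possible labels. This uses $dkrq\le n$ pairs. Let $Y_{b,a}$ be the number of selected ones minus the number of selected zeros at $(b,a)$, and put $Y_{b,0}=0$. Then
$$L_S(h_\tau)=L_S(h_{(0,\dots,0)})-\sum_bY_{b,\tau_b}.$$

A sum of $q$ fair signs has second moment $q$ and fourth moment at most $3q^2$. By the Paley–Zygmund inequality and symmetry, it is at least $\sqrt q/2$ with probability at least $3/32>1/16$.

For $a\ge1$, the variable $Y_{b,a}$ is a sum of $r$ independent such sums. Hence $\Pr[Y_{b,a}\ge r\sqrt q/2]\ge1/k$. By independence over $a$,
$$\mathbb E\max_{0\le a\le k}Y_{b,a}\ge(1-e^{-1})\,\frac{r\sqrt q}2\ge\frac{r\sqrt q}4.$$

Also,
$$\varepsilon m\le\sqrt{m/M_0}\le\sqrt{m/(128k)}\le r\sqrt q/8.$$
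The accuracy assumption therefore implies
$$\mathbb E\sum_bY_{b,\tau_b}\ge\frac{dr\sqrt q}8.$$

With an independent selection, and given $\tau$, the same sum consists of at most $drq$ independent fair signs. Apply Donsker–Varadhan to $\lambda\sum_bY_{b,\tau_b}$ with $\lambda=1/(8\sqrt q)$. This gives
$$I(\tau;S)\ge\frac{\lambda dr\sqrt q}8-\frac{\lambda^2drq}2=\frac{dr}{128}\ge c\kappa,$$
which completes the proof of Theorem 2. ∎
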